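# The Tail of the Splitting Distribution in Chaotic Tunnelling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tunnelling splittings in a chaotic symmetric double well without assuming that they are small compared with the level spacing. For a well modelled by the circular orthogonal or unitary ensemble, the splitting statistics obey an exact linear equation, whose weak-tunnelling form is solved by the first-order distribution of Creagh and Whelan. From this equation we derive the tail of the distribution, prefactor included, for any number of channels and uniformly in the transparency of the barrier. The tail is Gaussian rather than exponential. It is the product of an elementary function of the barrier phase shifts and a universal function which approaches Dyson's gap probability.

---

The levels of a symmetric double well come in doublets, and when the motion in each well is chaotic the splittings vary erratically from one doublet to the next. Existing theories of this variation treat tunnelling as a first-order perturbation. That cannot be right for splittings comparable with the distance between doublets, which are common near the top of the barrier and form the tail of the distribution below it. We show here that this regime can be treated to all orders, and that the tail is controlled by the rigidity of the spectrum as well as by the tunnelling orbit.

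Let $\Delta$ be a splitting in units of the mean doublet spacing, with $\beta=1$ in the presence of time reversal symmetry and $\beta=2$ in its absence. Creagh and Whelan [1] found

$$\Delta\simeq\sum_{j\ge0}\frac{\varphi_j}{2\pi}\,\xi_j,\qquad \varphi_j=\lambda^j\varphi_0, \tag{1}$$

where $\lambda$ is the inverse stability of the instanton and the $\beta\xi_j$ are independent $\chi^2_\beta$ variables. This law has an exponential tail. Its extensions to scarred states [2,3] and to wide barriers [4] also assume weak tunnelling. At finite coupling a splitting is a level shift under a perturbation of low rank. The joint distribution of the two spectra is known for rank one [5]. For $\beta=2$ only, Smolyarenko, Marchetti and Simons expressed the distribution of shifts through Fredholm determinants [6,7]. To our knowledge the tail has not been found in either symmetry class.

We will meet the probability that an interval of length $s$ contains no level [8,9],

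$$E_\beta(s)\sim c_\beta\,(2\pi s)^{\gamma}\exp\Big[-\frac{\beta\pi^2s^2}{16}-\frac{(2-\beta)\pi s}{4}\Big]. \tag{2}$$

Here $\gamma=-1/8$ and $c_1=2^{13/24}e^{3\zeta'(-1)/2}$ for $\beta=1$, while $\gamma=-1/4$ and $c_2=2^{7/12}e^{3\zeta'(-1)}$ for $\beta=2$. Valkó and Virág [9] proved the form (2) using a diffusion related to that of Killip and Stoiciu [10]. For one channel our diffusion is theirs, and our change of measure and coupling argument adapt their proof. The treatment of many channels and the uniformity in barrier strength are new.

We describe one well by a quantum map on a surface of section [11]. Odd and even states reflect from the barrier with different phases, so their maps are $U$ and $Ue^{i\varphi}$, with $\varphi$ diagonal. Channel $j$ has transmission probability $\sin^2(\varphi_j/2)$. A level occurs at energy $\mathcal E$ when $e^{2\pi i\mathcal E/N}$ times the map has eigenvalue 1, and partners are matched by turning $\varphi$ on continuously. Our only statistical assumption is that $U$ belongs to the $N\times N$ COE or CUE, with $N\to\infty$. First-order perturbation theory in this model gives (1). We write

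$$\theta=\beta/2,\qquad \eta=1-\theta,\qquad S=\theta\pi s/2 .$$

We begin by turning the problem into one of counting. For a real diagonal matrix $\psi$, let $\nu$ be the net number of eigenvalues of $Ue^{it\psi}$ passing anticlockwise through 1 as $t$ goes from 0 to 1. Put $F(\psi)=\langle\max(-\nu,0)\rangle$. The count $\nu$ increases with each $\psi_j$. Also $\langle\nu\rangle=\sum\psi_j/2\pi$, because $Ue^{i\psi}$ and $U$ have the same spectral statistics. Hence

$$|F(\psi)-F(\psi')|\le\frac1{2\pi}\sum_j|\psi_j-\psi_j'| . \tag{3}$$

Now take $\psi_j=2\pi s/N-\varphi_j$ with $s\ge0$. Then $\nu$ is distributed as the number of odd levels below $\mathcal E+s$ minus the number of even levels below $\mathcal E$. Its negative part counts the doublets which straddle $[\mathcal E,\mathcal E+s]$, and averaging over $\mathcal E$ gives

$$F=\langle(\Delta-s)_+\rangle . \tag{4}$$

Thus $F$ determines the distribution of positive splittings. It satisfies $F\le\sum(\varphi_j)_+/2\pi$, with equality if $s=0$ and all $\varphi_j\ge0$. For a single channel with $\varphi_0=2\pi$ we have $F=E_\beta(s)$. By (3), an infinite summable set of phases is a limit of finite sets. We therefore work with finitely many nonzero phases, and make all estimates independent of their number.

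An equation for $F$ follows from Hua's equations for the Poisson kernel [12]. Write $U=(H+i)(H-i)^{-1}$. The matrix $H$ has the Cauchy density proportional to $\det(1+H^2)^{-\alpha}$, with $\alpha=1+\theta(N-1)$, and its principal submatrices are again Cauchy [12,13]. Put $u_j=\cot(\psi_j/2)$. The matrix $Ue^{i\psi}$ has eigenvalue 1 exactly when $\det(H+u)=0$. So $\nu$ is the number of negative eigenvalues of $H+u$ plus $\sum\lfloor\psi_j/2\pi\rfloor$.

It follows that $F$ is the value at $Z=u+i$ of the integral over $H'$ of a function of the signature of $H'$ against $\mathcal P(Z-H')$, where

$$\mathcal P(Z)\propto(\det Z_2)^\alpha|\det Z|^{-2\alpha},\qquad Z=Z_1+iZ_2 .$$

This integral is invariant under $Z\to gZg^\dagger$, so it depends only on the eigenvalues of $Z_2^{-1}Z_1$.

Let $\nabla_Y^2$ be the Laplacian in the complex variable $z$ along $Z+zY$, with $Y$ Hermitian. At $Z_2=1$,

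$$\nabla^2_Y\mathcal P=\big(\alpha^2|\mathrm{tr}\,\mathcal UY|^2-\alpha\,\mathrm{tr}\,Y^2\big)\mathcal P,\qquad \mathcal U=1-2iZ^{-1},$$

and $\mathcal U$ is unitary. Sum this over the diagonal direction $(0,0)$, with weight 1, and over the $\beta$ off-diagonal directions $(0,j)$ for each $j\ne0$, with weight $1/4$ and entries of unit modulus. The coefficients add up to $\alpha^2-\alpha-\alpha\theta(N-1)=0$.

In the diagonal direction $u_0$ becomes $(u_0+\mathrm{Re}\,z)/(1+\mathrm{Im}\,z)$. In an off-diagonal direction it moves, to second order, by $(\mathrm{Re}\,z-u_0\,\mathrm{Im}\,z)^2/(u_0-u_j)$, and similarly for $u_j$. Therefore

$$\partial_{u_0}(1+u_0^2)\partial_{u_0}F+\theta\sum_{j\ge1}\frac{(1+u_0^2)\partial_{u_0}F-(1+u_j^2)\partial_{u_j}F}{u_0-u_j}=0 . \tag{5}$$

Equations of this form are familiar from hypergeometric functions of matrix argument [14].

We change variables to $x_j=-\tan(\psi_j/4)$, which tends to $\tan(\varphi_j/4)$ as $N\to\infty$. We write $x$ for $x_0$, and from now on sums and products run over $j\ge1$ unless stated otherwise. Define

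$$D=x\partial_x,\quad D_j=x_j\partial_{x_j},\quad r=\frac1{1+x^2},\quad a_j=\frac{x_j}{x-x_j},\quad b_j=\frac{xx_j}{1+xx_j}.$$

Then (5) reads $L_NF=0$, with

$$L_N=D^2+(1-2r)D+\theta\sum_j\big[(a_j+b_j)D-(1+a_j-b_j)D_j\big]. \tag{6}$$

The channels with $\varphi_j=0$ share the value $x_j\simeq-S/\theta N$. Summing over them as $N\to\infty$ gives

$$L=D^2+\big[1-2r-S(x+1/x)\big]D-\theta S\partial_S+\theta\sum_j\big[(a_j+b_j)D-(1+a_j-b_j)D_j\big], \tag{7}$$

where only the tunnelling channels remain in the sum.

We use $L$ on the domain $x>\max(0,x_j)$, $1+xx_j>0$, $|x_j|<1$. There it generates a process in a fictitious time $\tau$. Only $x$ is subject to noise, $S$ decays as $e^{-\theta\tau}$, and each $|x_j|$ decreases at the logarithmic rate

$$\theta(1+a_j-b_j)=\frac{\theta x(1+x_j^2)}{(x-x_j)(1+xx_j)}\ge\frac{\theta x}{(1+x)^2}. \tag{8}$$

The walls $x=x_j$ and $xx_j=-1$ are never reached. Indeed, up to drifts which are locally bounded or repulsive, the logarithmic distance to the nearest wall is a Bessel process of dimension $1+\beta\ge2$. The drift of $\ln x$ is bounded above at large $x$, so there is no escape to infinity. The process can therefore end only through $x\to0$, at a time $\tau_0$, and there $F\to0$.

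By (3), $F$ has locally uniform subsequential limits as $N\to\infty$. The coefficients of $L_N$ converge smoothly on compact parts of the domain, so any such limit is a bounded martingale along the process. As $\tau\to\infty$, (3) allows us to replace $F$ by its value at $S=0$. That value is independent of $N$, because it involves only a fixed principal submatrix of $H$. The limit $N\to\infty$ is therefore unique. For positive phases we obtain the exact representation

$$\langle(\Delta-s)_+\rangle=\frac2\pi\lim_{\tau\to\infty}\mathbb E\Big[\sum_{j\ge0}\arctan x_j(\tau);\ \tau<\tau_0\Big], \tag{9}$$

valid at any transparency and any $s\ge0$.

The first-order law provides a check. When $S$ and all the $x_j$ are small, $L$ becomes

$$x^2\partial_x^2-S\partial_x-\theta S\partial_S+\theta\sum_j \frac{xx_j(\partial_x-\partial_{x_j})}{x-x_j}.$$

Acting on $G=e^{-Sz}\prod_{j\ge0}(1-zx_j)^{-\theta}$, this gives $\theta z^2x\,\partial_z[G/(1-zx)]$. Hence $\int G\,dz/z^2$, taken along a vertical line, is a solution. Up to normalisation it is the value of (4) implied by (1).

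We can now state the main result. With $\omega(t)=(1+t^2)^{-1/2}(1+t)^{-\eta}$, put

$$\Pi=e^{-S(1/x-\sum_jx_j)}\,\omega(1/x)\prod_j\frac{\omega(-x_j)}{(1-x_j/x)^{\theta}}\prod_{j<k}(1+x_jx_k)^{-\theta}. \tag{10}$$

Fix $0<\rho<1$, $m_0<\infty$ and $s_0>0$. Write $\bar x=\min(x,1)$, and consider all barriers, with finitely or infinitely many channels, for which $0<\varphi_0<2\pi$, $|\varphi_j|<\pi$ and

$$-\rho\le x_j\le\rho\bar x,\qquad \sum_j|x_j|\le m_0\bar x,\qquad 1+xx_j>0 . \tag{11}$$

The spectrum in (1) satisfies (11) for every $0<\varphi_0\le\pi$, with $\rho=|\lambda|$ and $m_0=|\lambda|/(1-|\lambda|)$.

*There is a positive continuous function $\mathcal G_\beta(s)$, independent of the barrier, such that $\mathcal G_\beta(s)/E_\beta(s)\to1$ as $s\to\infty$ and*

$$\langle(\Delta-s)_+\rangle=\mathcal G_\beta(s)\,\Pi\,[1+o(1)], \tag{12}$$

$$\mathrm{Prob}(\Delta>s)=\frac{\beta\pi}{4}\Big(\frac1x+\frac{\pi s}2\Big)\mathcal G_\beta(s)\,\Pi\,[1+o(1)]. \tag{13}$$

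*The errors vanish as $s+1/x\to\infty$, uniformly over $s\ge s_0$ and over the barriers (11).*

This covers large splittings through a fixed barrier, fixed splittings through an increasingly opaque barrier, and every combination of the two.

The proof starts from the fact that $W=S^\gamma e^{-S^2/2\theta-\eta S/\theta}\,\Pi$ almost solves the equation. Specifically $LW=VW$, with

$$V=\frac{\eta(1+\eta)}{(1+x)^2}-\frac{x^2}{(1+x^2)^2}-\theta\gamma+\theta\eta\sum_j\frac{x_j^2(1-x)(1+2x-x_j)}{(1+x)(1-x_j)(x-x_j)^2}. \tag{14}$$

The exponent in (2) is $\gamma=(\eta^2+\eta-1)/4\theta$, so $V$ vanishes at $x=1$ whatever the $x_j$.

To verify (14), let $W_N$ be (10) without its exponential and with the products taken over all $N-1$ channels. Put $q=1/(1+x)$ and $d_{jk}=x_jx_k/(1+x_jx_k)$. Then $Da_j=-a_j(1+a_j)$ and

$$D\ln W_N=r+\eta q-\theta\sum_j a_j,$$

$$D_j\ln W_N=\theta a_j-\frac{x_j^2}{1+x_j^2}+\frac{\eta x_j}{1-x_j}-\theta\sum_{k\ne j}d_{jk}.$$

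In $L_NW_N/W_N$, the terms with two distinct indices cancel because

$$(2+a_j+a_k-b_j-b_k)\,d_{jk}=a_jb_k+a_kb_j.$$

The terms with no index give $r^2-r+\eta(1+\eta)q^2$. For those with one index we use $(a_j+b_j)r+(1+a_j-b_j)x_j^2/(1+x_j^2)=a_j$, which leaves

$$\theta\eta\Big[a_j(1+a_j)+(b_j-a_j)q-\frac{(1+a_j-b_j)x_j}{1-x_j}\Big].$$

This is the $j$th term of (14). It is $O(x_j^2)$, so the channels with $\varphi_j=0$ drop out of it as $N\to\infty$. Meanwhile $W_N\to S^{-\gamma}W$, which proves (14).

Both $W$ and $V$ can be singular at $x=x_j$, so we first need a rough upper bound that holds there too. Assume only that $|x_j|\le\rho$ and $\sum|x_j|\le m_0$, which the process preserves. Below, $C$ and $c$ are positive constants that may depend on $\rho$, $m_0$ and the auxiliary parameters we fix.

Choose a small $\epsilon>0$ and numbers $\rho<\rho_1<\rho_2<1$. Let $\chi(x)$ be a smooth cutoff, equal to 1 below $\rho_1$ and to 0 above $\rho_2$. Let $\sum'$ run over the positive $x_j$, and put $m=\sum'x_j$. For a large exponent $p$ define

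$$X=\Big(x^p+\chi\sum\nolimits' x_j^p\Big)^{1/p},\qquad f=x+\sum_jx_j-(1-\epsilon)\Big(X+\frac1X\Big)-\frac\eta\theta+3\epsilon, \tag{15}$$

and set $\widetilde W=\exp(Sf-S^2/2\theta)$. With $P=\partial_xf$,

$$L\widetilde W/\widetilde W=S^2(P-1)(x^2P-1)+SQ, \tag{16}$$

$$Q=x^2\partial_xP+\frac{2x^3P}{1+x^2}-\theta f+\theta\sum_j\frac{xx_j\big[(1+x^2)P-(1+x_j^2)\partial_{x_j}f\big]}{(x-x_j)(1+xx_j)} .$$

There are three ranges of $x$ to consider.

For $x\ge\rho_2$ we have $X=x$, and the coefficient of $S^2$ is $-\epsilon(1-\epsilon)(x-1/x)^2$. The part of $Q$ which involves the $x_j$ is

$$\theta(x^2-1)\sum_j\frac{x_j}{x(x-x_j)}\Big[\frac{\epsilon(1+x^2)}{1+xx_j}-1\Big].$$

The denominator $1+xx_j$ can be small only for $x>1$ and $x_j<0$, and its contribution is then negative. At $x=1$ we find $Q=(2\eta-3\theta)\epsilon\le-\epsilon/2$. Thus $Q\le-\epsilon/2+C|x-1/x|+C(x-1/x)^2$, and (16) is negative for large $S$.

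For $\rho_1\le x\le\rho_2$, the difference $X-x$ and its first two derivatives tend to zero as $p\to\infty$. For large $p$ the coefficient of $S^2$ is at most $-c$ and $Q\le C$, so the same conclusion holds.

For $x\le\rho_1$ we have $X\le\rho_2$ when $p$ is large. Put $w=\partial_xX=(x/X)^{p-1}$. Then

$$P-1=(1-\epsilon)w(X^{-2}-1),\qquad x^2P-1\le-\epsilon(1-X^2),$$

so the coefficient of $S^2$ is at most $-cw/X^2$. In $Q$ we use $x\partial_xw\le pw$ and, for $0<x_j<x$,

$$\frac{(1+x^2)x^{p-1}-(1+x_j^2)x_j^{p-1}}{x-x_j}\le2(p+1)x^{p-2}.$$

Terms with $x_j<0$ in which $X$ is differentiated are negative. This gives $Q\le C/X+C(x+m)w/X^2$. Finally $1/X\le(x+m)w/X^2$, because $X^p\le x^{p-1}(x+m)$.

Together the three cases show that $L\widetilde W\le0$ whenever $S\ge K\max(\bar x,m)$, for some constant $K$.

Put $K_1=K\max(1,m_0)$. Start the process at a point with $S\ge Km$, and stop it when $S\le K_1\bar x$. The inequality $S\ge Km$ persists until then. It is automatic while $S\ge K_1$. Afterwards $x<1$, so $a_j\ge b_j$ for positive $x_j$, and $m/S$ decreases by (8). Hence $\widetilde W$ is a positive supermartingale. At the stopping point $S$ and $S/X$ are at most $K_1$, so $\widetilde W\ge c$, while $F\le C$. On paths that are never stopped, $x\to0$ and $F\to0$. Since $F$ is a martingale,

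$$F\le C\widetilde W\qquad\text{whenever } S\ge Km . \tag{17}$$

We turn to the ratio $R=F/W$. Consider any sequence of starting points satisfying (11), with $s\ge s_0$ and $s+1/x\to\infty$. Passing to a subsequence, the initial value $S_0$ of $S$ has a limit $S_\infty\le\infty$, and $x\to0$ if $S_\infty$ is finite. We will show that $R$ tends to a positive number depending only on $S_\infty$. Fix $0<S_*<S_\infty$ such that $S_*\ge Km$ for all late members of the sequence. This is possible because $m\le m_0\bar x$.

Weighting the paths by $W$, by Girsanov's theorem, changes the drift of $\ln x$ to

$$S\Big(\frac1x-x\Big)+1+\frac{2\eta}{1+x}+\theta\sum_j(b_j-a_j). \tag{18}$$

Call the new generator $\mathcal L$. All expectations now refer to it. We stop the process when $S=S_*$, or earlier if $x$ falls to the moving boundary

$$\ell(\tau)=\sqrt\rho\;\bar x(0)\exp\Big[-\theta\int_0^\tau\frac{x\,d\tau'}{(1+x)^2}\Big].$$

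Until then (8) gives $x_j\le\sqrt\rho\,\ell$ and $\sum|x_j|\le C\ell$. Hence $\sum|a_j|\le C$, and $|V|\le C\sqrt\kappa$ with $\kappa=(1-x)^2/(1+x)^2$. The new process still avoids $xx_j=-1$ and $x=\infty$. For each member of the sequence $R$ is bounded on the stopped paths, so

$$R(0)=\mathbb E\Big[e^{\int V d\tau}R(\mathrm{stop})\Big]. \tag{19}$$

On these paths $X\le(1+\epsilon)x$ for large $p$. Comparing (15) with (10), and absorbing powers of $S$ and $x$, the bound (17) gives

$$R(\mathrm{stop})\le Ce^{7\epsilon S/x}. \tag{20}$$

When $x\ge1$ the stop occurs at $S=S_*$, and (20) follows instead from $F\le C$ and $W\ge c$.

Three estimates control (19). The first shows that $x$ stays near 1. We have $S(1/x-x)D\kappa=-4S\kappa$. The other terms of $\mathcal L\kappa$ are bounded above, since $b_j$ is large and negative only where $D\kappa\ge0$. Thus $\mathcal L\kappa\le C-4S\kappa$, and

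$$\mathbb E[\kappa;\ \text{not stopped}]\le C/S+e^{-4(S_0-S)/\theta}. \tag{21}$$

Moreover, given $K'$, put $\Psi=K'(\kappa-K'')/\sqrt S$. For $K''$ large enough,

$$e^{-\Psi}\mathcal Le^{\Psi}\le-K'\big(\sqrt S\kappa+1/\sqrt S\big)\le-K'\sqrt\kappa .$$

As $\Psi$ is bounded, every exponential moment of $\int\sqrt\kappa\,d\tau$, and so of $\int|V|d\tau$, is bounded along the sequence.

It follows that $\ell$ and $\sum|x_j|$ tend to zero in probability at each fixed $S<S_\infty$, on the paths not yet stopped. This is immediate if $x(0)\to0$. If $S_0\to\infty$, it follows from $x/(1+x)^2=(1-\kappa)/4$, because the elapsed time diverges.

The second estimate shows that the boundary $x=\ell$ contributes nothing. Put $h=S/\ell$, so that $h\ge S$ and $|dh/d\tau|\le\theta h$. Let $v_1(y)$ be smooth and nonincreasing, equal to $1/y-\rho^{1/8}$ for $1\le y\le\rho^{-1/4}$, and constant for $y\ge\rho^{-1/2}$. Define

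$$J_1=\exp[\mu h\,v_1(x/\ell)],\qquad \mu=(1-\sqrt\rho)/2 .$$

Where $x/\ell\le\rho^{-1/4}$ we have $x^2\le\sqrt\rho$, and

$$\mathcal LJ_1/J_1\le-\mu(1-x^2-\mu)S^2/x^2+Ch\le-ch^2+Ch .$$

Elsewhere $J_1\le e^{-ch}$ and $\mathcal LJ_1/J_1\le C(1+h^2)$. In both cases $\mathcal LJ_1\le Ce^{-ch}$. Initially $J_1\to0$, and $\mathbb E\int e^{-ch}d\tau\to0$ by dominated convergence. Hence $\mathbb EJ_1(\mathrm{stop})\to0$.

On the boundary $J_1=\exp[\mu(1-\rho^{1/8})h]$. Choose $14\epsilon<\mu(1-\rho^{1/8})$. Then (20) and the Cauchy–Schwarz inequality show that both the probability of reaching the boundary and its contribution to (19) tend to zero.

The third estimate controls small $x$ at $S=S_*$. Let $\sigma(S)$ fall linearly from 1 at $S_*$ to 0 at some fixed value below $S_\infty$, and vanish beyond it. Let $v_2(x)$ be smooth, equal to $1/x$ for $x\le1/2$, and constant for $x\ge1$. Then $J_2=\exp(\sigma^2Sv_2/2)$ starts at 1, and for $x\le1/2$ it satisfies

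$$\mathcal LJ_2/J_2\le-c\sigma^2/x^2+C\sigma/x\le C .$$

The ratio is also bounded for larger $x$, and it vanishes outside a bounded interval of time. Hence $e^{S_*/2x}$ has bounded mean on the paths which reach $S_*$. With $56\epsilon<1$, the integrand of (19) has bounded second moment on these paths and so is uniformly integrable.

It remains to show that this integrand converges in probability. We drive all members of the sequence with one Brownian motion, indexed by $\ln S$.

Suppose first that $S_\infty$ is finite. Written for $x$ rather than $\ln x$, the equation of motion has coefficients which are Lipschitz down to $x=0$, apart from the channel term. That term is $O(\sum|x_j|)$ on bounded ranges of $x\ge\ell$. The paths therefore converge to the one-channel process started from $x=0$ at $S=S_\infty$.

Suppose next that $S_\infty=\infty$, and fix a large $S_1$. By (21), $x$ lies in $[1/2,2]$ at $S=S_1$, except with probability $O(1/S_1)+o(1)$. From then on the $x_j$ are negligible, and the path approaches a solution of the one-channel equation. The drift of that equation has derivative at most $-2S$ with respect to $\ln x$. Two such solutions therefore differ in $\ln x$ by at most $e^{-2(S_1-S)/\theta}\ln4$. Since $S_1$ is arbitrary, the paths converge on every bounded range of $S$ to a limit independent of the sequence. By (21), the part of $\int|V|d\tau$ coming from $S>S'$ has mean $O(S'^{-1/2})$.

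In both cases $\int Vd\tau$ converges to its one-channel value along the limiting path, and by (3) so does $R(\mathrm{stop})$. Thus $R(0)\to g(S_\infty)$ for some function $g$. This function is positive, because the limiting value of $x$ at $S_*$ has full support and the one-channel $F$ is positive for large $x$. As the limit is the same for all sequences, a diagonal argument shows that $g$ is continuous on $(0,\infty]$. This proves (12), with

$$\mathcal G_\beta(s)=g(S)\,S^\gamma e^{-S^2/2\theta-\eta S/\theta}.$$

To identify $g(\infty)$, take one channel and let $\varphi_0\to2\pi$ sufficiently fast as $s\to\infty$. Then $\Pi\to1$ and $F/E_\beta\to1$, so $\mathcal G_\beta/E_\beta\to1$.

Finally, put $\Lambda=(\beta\pi/4)(1/x+\pi s/2)$, which diverges in our limit. Equation (12) gives $F(s+t/\Lambda)/F(s)\to e^{-t}$ for every real $t$. Since $F$ is convex in $s$, this implies $\mathrm{Prob}(\Delta>s)=-F'(s)\sim\Lambda F(s)$, which is (13).

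The result has two simple limits. For a fixed barrier, (2) and (13) give the tail explicitly, constant included. Its exponent is

$$-\ln\mathrm{Prob}(\Delta>s)=\frac{\beta\pi^2s^2}{16}+\frac{\beta\pi s}{4}\Big[\cot\frac{\varphi_0}4-\sum_{j\ge1}\tan\frac{\varphi_j}4+\frac2\beta-1\Big]+O(\ln s). \tag{22}$$

The leading term is universal. The instanton enters only at the next order, where the exponential decay predicted by (1) survives as the small-angle form of the cotangent.

In the other limit we fix $s$ and $\lambda$ and let $\varphi_0\to0$. The first-order law (1) then predicts

$$\mathrm{Prob}_1(\Delta>s)\sim\frac{(S/x)^{-\eta}e^{-S/x}}{\Gamma(\theta)}\prod_{j\ge1}(1-\lambda^j)^{-\theta},$$

whereas (13) gives

$$\frac{\mathrm{Prob}(\Delta>s)}{\mathrm{Prob}_1(\Delta>s)}\to\frac\pi2\,\Gamma(1+\theta)\,S^\eta\,\mathcal G_\beta(s). \tag{23}$$

This ratio does not depend on $\lambda$. For large $s$ it behaves as $(\pi^2/8)\sqrt s\,E_1(s)$ with time reversal symmetry and as $(\pi/2)E_2(s)$ without. However opaque the barrier, first-order theory overestimates the probability of a splitting of several spacings by a factor that grows like a Gaussian in $s$.

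Nothing above requires the phases to have the same sign, so wells with inversion symmetry, for which $\lambda<0$, are included. Their negative splittings follow by reversing all the phases, which reverses $\Delta$. For $\varphi_0$ bounded away from $\pi$, (13) then applies with channel 1 in the leading role. The two tails share the quadratic term in (22) but have different linear terms.

Some questions remain open. We have assumed, rather than derived, that the well is described by a circular ensemble, so scarring [2,3] is not included. The function $\mathcal G_\beta$ is fixed by a one-channel diffusion, but we have evaluated it only for large $s$. The asymptotic form (13) is not claimed as $s\to0$, where one must use (9) or, for weak tunnelling, (1).

The departures from first-order theory should be easiest to see in double cavities or quantum dots with a fairly transparent constriction, where splittings of the order of a spacing are not rare. Equation (13) applies equally to the level shifts caused by a local scatterer in a single chaotic cavity [5,6], with $\varphi_j$ the eigenphases of its scattering matrix.

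---

[1] S. C. Creagh and N. D. Whelan, Phys. Rev. Lett. **84**, 4084 (2000); chao-dyn/9909046.

[2] W. E. Bies, L. Kaplan and E. J. Heller, Phys. Rev. E **64**, 016204 (2001).

[3] S. C. Creagh, S.-Y. Lee and N. D. Whelan, Ann. Phys. (N.Y.) **295**, 194 (2002).

[4] M.-J. Lee, T. M. Antonsen, E. Ott and L. M. Pecora, Phys. Rev. E **86**, 056212 (2012).

[5] I. L. Aleiner and K. A. Matveev, Phys. Rev. Lett. **80**, 814 (1998).

[6] I. E. Smolyarenko, F. M. Marchetti and B. D. Simons, cond-mat/0201543.

[7] I. E. Smolyarenko and B. D. Simons, cond-mat/0207456 and cond-mat/0303475.

[8] F. J. Dyson, J. Math. Phys. **3**, 157 (1962).

[9] B. Valkó and B. Virág, Ann. Probab. **38**, 1263 (2010), and references therein for the constants $c_\beta$.

[10] R. Killip and M. Stoiciu, Duke Math. J. **146**, 361 (2009).

[11] E. B. Bogomolny, Nonlinearity **5**, 805 (1992).

[12] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains* (AMS, Providence, 1963).

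[13] P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).

[14] R. J. Muirhead, Ann. Math. Statist. **41**, 991 (1970).
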